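\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The large sieve for Frobenius, Euler characteristics and congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kowalski's large sieve inequality for Frobenius
conjugacy classes over finite fields. The two cases of his theorem follow
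from one argument, which uses no ramification theory. The resulting
estimate is stronger, and it holds for compatible systems on a base of any
dimension. We apply it to zeta functions of curves in families.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{kow}, E.~Kowalski establishes a large sieve inequality for the
Frobenius classes attached to a family of mod~$\ell$ sheaves on a variety
$U$ over a finite field of characteristic $p$. Following Gallagher's
treatment of integer polynomials~\cite{gallagher}, he deduces a
power-saving form of Chavdarov's theorem~\cite{chavdarov} on zeta
functions of curves. The central result is a bilinear form
estimate~\cite[Th.~3.1]{kow}, proved in two situations: for compatible
systems when $U$ is a curve, and for geometric monodromy groups of order
prime to $p$ in any dimension.

Given Deligne's Riemann Hypothesis, the difficulty is to bound Betti
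numbers uniformly in $\ell$, and this is done by two separate methods. On a
curve, one uses the break decomposition, the behavior of breaks and Swan
conductors under tensor product and reduction, and the
Grothendieck--Ogg--Shafarevich formula. In the prime-to-$p$ case, theorems
of Deligne--Lusztig and Laumon, and explicit Betti number bounds resting on
work of Bombieri and Adolphson--Sperber, are fed into Katz's induction by
hyperplane sections~\cite{katz-betti}. The later account
in~\cite[Ch.~8]{book} refines the sieve but keeps the two cases.
Perret-Gentil~\cite[Th.~5.14]{pg}, with an argument due to Sawin, added the
case of compatible systems on the complement of a normal crossings divisor.

In this paper we keep the Riemann Hypothesis and, when $\dim U>1$, the
induction by hyperplane sections. All the other tools just listed are
replaced by a one-page argument with a cyclic group
(Proposition~\ref{pr-euler}). It uses only that an Euler characteristic does
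not change when a sheaf is reduced modulo $\ell$, or is replaced by a sheaf
with the same $L$-function. No compactification has to be studied, and the
argument is the same in every dimension. So it also gives the extension to
compatible systems on an arbitrary $U$ that was hoped for
in~\cite[Rem.~4.8]{kow}. The analytic part becomes shorter too: it needs
neither the number of conjugacy classes of the monodromy groups nor the
hypothesis of~\cite{kow} on self-twists of their representations.

\medskip
The paper is arranged as follows. Section~\ref{sec-prelim} describes the
data. Section~\ref{sec-main} states the bilinear form estimate and derives
the sieve from it. The proof, which quotes no result from~\cite{kow},
consists of Lemma~\ref{lm-ortho} and Sections~\ref{sec-betti}
and~\ref{sec-proof}. Section~\ref{sec-curves} gives the application to
curves.

\medskip
\textbf{Background references.} In the prime-to-$p$ case,
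Proposition~\ref{pr-euler} is due to Deligne and Lusztig~\cite[\S 3]{dl}.
In general it belongs to the circle of ideas around Deligne's theorem that
Euler characteristics depend only on the rank and the wild
ramification~\cite{illusie}; see~\cite{sy},~\cite{kato} and, for compatible
systems,~\cite{lz}. Our contribution is the direct proof, which bypasses that
theory, and its use in the sieve. Passing to a covering that trivializes
one sheaf modulo one prime is a well-known device
(compare~\cite[\S 9.2]{ks}). Taking scalar products on the Frobenius coset
comes from the coset sieve of~\cite[\S 3.3]{book}, and our way of summing
the error terms is familiar from effective Chebotarev theorems
(see~\cite{bellaiche}). For the basic facts of \'etale cohomology we refer
to~\cite{sga}.

\medskip
\textbf{Notation.} Statements of~\cite{kow} are quoted from the arXiv
version. We fix embeddings of $\ov{\Qq}$ in $\Cc$ and in each
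$\ov{\Qq}_\ell$. Unless otherwise stated, representations of finite groups
are complex. They can be realized over $\ov{\Qq}$, hence over any
$\ov{\Qq}_\ell$. The contragredient of $\pi$ is written $\tilde\pi$.

\section{Preliminaries}\label{sec-prelim}

Let $U/\Ff_q$ be smooth, affine and geometrically connected, of dimension
$d\geq1$, and put $\ov U=U\otimes\ov{\Ff}_q$. We omit base points of
fundamental groups. The geometric Frobenius elements $\Fr_u$, for
$u\in U(\Ff_q)$, all lie in one coset of $\pi_1(\ov U)$ in $\pi_1(U)$, the
\emph{Frobenius coset}. This coset is a topological generator of
$\pi_1(U)/\pi_1(\ov U)\simeq\hat{\Zz}$.

Let $\Lambda$ be a set of primes different from $p$. Sums and products over
$\ell\leq L$ are always restricted to $\Lambda$. For $\ell\in\Lambda$ we are
given a lisse sheaf $\tilde{\cF}_\ell$ of rank $r$ over a finite field
$\Ff_\lambda$ of characteristic $\ell$, that is, a continuous homomorphism
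$$
\rho_\ell\,:\,\pi_1(U)\to GL(r,\Ff_\lambda).
$$
Write $G_\ell$, $G_\ell^g$ and $K_\ell$ for the images of $\pi_1(U)$, of
$\pi_1(\ov U)$ and of the Frobenius coset. Thus $|K_\ell|=|G_\ell^g|$, and
$K_\ell$ generates the cyclic group $\Gamma_\ell=G_\ell/G_\ell^g$.

The family is \emph{linearly disjoint} if
$\pi_1(\ov U)\to G_\ell^g\times G_{\ell'}^g$ is onto whenever
$\ell\neq\ell'$. It \emph{comes from a compatible system} if the
$\tilde{\cF}_\ell$ are the reductions of lisse sheaves $\cF_\ell$ of free
modules over $\ell$-adic integer rings $\Zz_\lambda$ such that, at every
point of $U$ over every finite extension of $\Ff_q$, the characteristic
polynomial of Frobenius on $\cF_\ell$ lies in $\ov{\Qq}[T]$ and is
independent of $\ell$. The system may also have members indexed by primes
$\ell\neq p$ outside $\Lambda$.

Let $\Pi_\ell$ be a set of representatives, containing $1$, for the
irreducible representations of $G_\ell$ up to twist by characters of
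$\Gamma_\ell$. Let $\Pi_\ell^*$ consist of those $\pi\in\Pi_\ell$ whose trace
does not vanish identically on $K_\ell$. For functions on $K_\ell$, put
$$
\langle f,f'\rangle=\frac1{|K_\ell|}\sum_{x\in K_\ell}f(x)\ov{f'(x)}.
$$

\begin{lemma}\label{lm-ortho}
The functions $\Tr\pi$, for $\pi\in\Pi_\ell^*$, form an orthonormal basis of
the space of $G_\ell$-conjugacy invariant functions on $K_\ell$, and
$$
\sum_{\pi\in\Pi_\ell^*}(\dim\pi)^2\leq|G_\ell^g|.
$$
\end{lemma}

\begin{proof}
A twist by $\psi\in\hat\Gamma_\ell$ multiplies the trace on $K_\ell$ by the
constant $\psi(K_\ell)$, so these functions span. If $\psi\neq1$ then
$\psi(K_\ell)\neq1$, because $K_\ell$ generates $\Gamma_\ell$. Hence the
$|\Gamma_\ell|$ twists of any $\pi\in\Pi_\ell^*$ are pairwise
non-isomorphic, which gives $|\Gamma_\ell|\sum(\dim\pi)^2\leq|G_\ell|$.
Finally, the characteristic function of $K_\ell$ is
$|\Gamma_\ell|^{-1}\sum_\psi\ov{\psi(K_\ell)}\psi$. Orthogonality of
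characters of $G_\ell$ then gives, for $\pi,\pi'\in\Pi_\ell^*$,
$$
\langle\Tr\pi,\Tr\pi'\rangle
=\sum_{\psi\,:\,\pi\otimes\psi\simeq\pi'}\ov{\psi(K_\ell)}
=\delta_{\pi,\pi'}.\qedhere
$$
\end{proof}

\section{The bilinear form estimate and the large sieve}\label{sec-main}

\begin{theorem}\label{th-main}
Suppose that the family $(\tilde{\cF}_\ell)$ is linearly disjoint, and that
one of the following holds:

\emph{(i)} it comes from a compatible system;

\emph{(ii)} every $G_\ell^g$ has order prime to $p$.

\noindent
Then there is a constant $B\geq0$ such that, for all $L\geq1$ and all
complex numbers $\alpha(u)$,
\begin{equation}\label{eq-main}
\sum_{\ell\leq L}\ \sum_{1\neq\pi\in\Pi_\ell}
\Bigl|\sum_{u\in U(\Ff_q)}\alpha(u)\Tr\pi(\rho_\ell(\Fr_u))\Bigr|^2
\leq\Delta\sum_{u\in U(\Ff_q)}|\alpha(u)|^2,
\end{equation}
where
$$
\Delta=q^d+Bq^{d-1/2}\sum_{\ell\leq L}|G_\ell^g|.
$$
In case \emph{(i)}, $B$ depends only on $\ov U$ and on the restriction to
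$\ov U$ of one member of the system. In case \emph{(ii)}, it depends only on
$\ov U$. In particular the same $B$ serves for all $U\otimes\Ff_{q^n}$.
\end{theorem}

\begin{remark}
This contains~\cite[Th.~3.1]{kow} in full. There, one is given a bound
$\kappa\geq1$ for the number of self-twists of each $\pi$, and exponents
$s,t\geq0$ such that $G_\ell$ has at most $c_1\ell^s$ elements and at most
$c_2\ell^t$ conjugacy classes. The conclusion is~\eqref{eq-main} with
$$
\kappa q^d+Cq^{d-1/2}L^A
$$
in place of $\Delta$. The exponent is $A=1+s+t/2$ in case~(i), where $d=1$
is required, and $A=1+5s/2+t/2$ in case~(ii). The constant $C$ depends on
$\ov U$, $c_1$, $c_2$ and, in case~(i), on the system over $\ov U$. Since
$\sum_{\ell\leq L}|G_\ell^g|\leq c_1L^{1+s}$, we obtain this in both cases
with
$$
\kappa=1,\qquad A=1+s,\qquad C=c_1B.
$$
The representations summed over in~\cite{kow} have pairwise non-isomorphic,
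non-trivial restrictions to $G_\ell^g$. So they are not twists of each other
or of $1$, and we may take them to lie in $\Pi_\ell-\{1\}$.
\end{remark}

Only $\pi\in\Pi_\ell^*$ contribute to~\eqref{eq-main}. A matrix and its
transpose have the same operator norm, so~\eqref{eq-main} is equivalent to
\begin{equation}\label{eq-dual}
\sum_{u\in U(\Ff_q)}\Bigl|\sum_{\ell,\pi}\beta(\ell,\pi)
\Tr\pi(\rho_\ell(\Fr_u))\Bigr|^2\leq\Delta\sum_{\ell,\pi}|\beta(\ell,\pi)|^2
\end{equation}
for all complex $\beta(\ell,\pi)$, where $\ell\leq L$ and
$1\neq\pi\in\Pi_\ell^*$. We prove this in Section~\ref{sec-proof}. First we
deduce the sieve statement corresponding to~\cite[Prop.~3.3]{kow}.

\begin{proposition}\label{pr-sieve}
In the situation of Theorem~\ref{th-main}, let $\Omega(\ell)\subset K_\ell$
be conjugacy invariant sets. Let $P(u,L)$ count the $\ell\leq L$ with
$\rho_\ell(\Fr_u)\in\Omega(\ell)$, and put
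$P(L)=\sum_{\ell\leq L}|\Omega(\ell)|/|K_\ell|$. Then
$$
\sum_{u\in U(\Ff_q)}(P(u,L)-P(L))^2\leq\Delta P(L).
$$
In particular, if $P(L)>0$, at most $\Delta/P(L)$ points $u$ have
$P(u,L)=0$.
\end{proposition}

\begin{proof}
The function $f_\ell=\mathbf 1_{\Omega(\ell)}-|\Omega(\ell)|/|K_\ell|$ on
$K_\ell$ satisfies $\langle f_\ell,1\rangle=0$ and
$\langle f_\ell,f_\ell\rangle\leq|\Omega(\ell)|/|K_\ell|$. Apply~\eqref{eq-dual}
to its coordinates in the basis of Lemma~\ref{lm-ortho}.
\end{proof}

\section{Euler characteristics and sums of Betti numbers}\label{sec-betti}

In this section a variety is a separated scheme of finite type over
$\ov{\Ff}_q$. We write $h^i$ and $h^i_c$ for Betti numbers, and we put
$$
\chi(Z,\cF)=\sum_i(-1)^ih_c^i(Z,\cF),\qquad \chi(Z)=\chi(Z,\ov{\Qq}_\ell).
$$
For a $\Zz_\lambda$-sheaf, this means the Euler characteristic after
inverting $\ell$. We use two standard facts.

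\smallskip
(A) \emph{Congruence.} A lisse sheaf of free $\Zz_\lambda$-modules has the
same Euler characteristic as its reduction over $\Ff_\lambda$. This follows
from the long exact sequence for multiplication by a uniformizer.

\smallskip
(B) \emph{Compatibility.} If $Z$ and $\cF$ are defined over a finite field,
then by Grothendieck's trace formula $-\chi(Z,\cF)$ is the degree of the
rational function $L(\cF,T)$, which is determined by the local Frobenius
polynomials.

\smallskip
Varieties, morphisms and finite Galois coverings all descend to some finite
field. So (B) shows that the members of a compatible system have the same
Euler characteristic after pullback by any morphism $Z\to\ov U$. It also
shows that if $\tau$ is a representation of a finite quotient of $\pi_1(Z)$,
viewed as a lisse $\ov{\Qq}_\ell$-sheaf, then $\chi(Z,\tau)$ does not depend
on $\ell\neq p$, and is unchanged when $\tau$ is replaced by a Galois
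conjugate.

\medskip
We now assume (i) or (ii) of Theorem~\ref{th-main}, and define a connected
finite \'etale covering $Y\to\ov U$. In case~(i), choose one member
$\cF_{\ell_0}$ of the system, and let $Y$ correspond to the kernel of the
action of $\pi_1(\ov U)$ on its reduction $\tilde{\cF}_{\ell_0}$. In
case~(ii), let $Y=\ov U$. Given $L$, we write
$$
\rho=(\rho_\ell)_{\ell\leq L}\,:\,\pi_1(U)\to\prod_{\ell\leq L}G_\ell.
$$
Note that $Y$ does not depend on $L$.

\begin{proposition}\label{pr-euler}
Let $Z$ be a connected variety with a morphism to $Y$, and let $G$ be the
image of $\pi_1(Z)$ under $\rho$. For every representation $\tau$ of $G$,
$$
\chi(Z,\tau)=\chi(Z)\dim\tau.
$$
\end{proposition}

\begin{proof}
Since $\chi(Z,\tau)$ is additive in $\tau$, there is a unique class function
$\theta$ on $G$ such that
$$
\chi(Z,\tau)=\frac1{|G|}\sum_{x\in G}\theta(x)\Tr\tau(x)
\quad\text{for all }\tau.
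$$
It suffices to show that $\theta$ vanishes outside the identity. Indeed,
$\chi(Z,\tau)$ is then proportional to $\dim\tau$, and $\tau=1$ gives the
factor.

If $a$ is prime to $|G|$, then $x\mapsto\Tr\tau(x^a)$ is the character of a
Galois conjugate of $\tau$. By~(B) and uniqueness,
$\theta(x^a)=\theta(x)$. Thus $\theta$ is constant on the generators of any
cyclic subgroup.

For a subgroup $H\subset G$, let $Z_H\to Z$ be the corresponding connected
finite \'etale covering. Direct image along this map is induction of
representations, and it preserves cohomology. So Frobenius reciprocity
gives, for any representation $\psi$ of $H$,
$$
\chi(Z_H,\psi)=\frac1{|H|}\sum_{y\in H}\theta(y)\Tr\psi(y).
$$

Suppose that $\theta(x)\neq0$ for some $x\neq1$. Choose such an $x$ of
minimal order, and let $H=\langle x\rangle$. On $H$, the function $\theta$ is
supported on the identity and the generators, so that
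$$
\chi(Z_H)\dim\psi-\chi(Z_H,\psi)
=\frac{\theta(x)}{|H|}\sum_{y\text{ generates }H}
\bigl(\dim\psi-\Tr\psi(y)\bigr).
$$
If $H$ acts non-trivially in $\psi$, every term of the last sum has positive
real part. Hence
\begin{equation}\label{eq-never}
\chi(Z_H,\psi)\neq\chi(Z_H)\dim\psi
\quad\text{whenever $H$ acts non-trivially in $\psi$.}
\end{equation}
We will find a $\psi$ that contradicts this.

Assume first that some prime $\ell\neq p$ (in $\Lambda$ or not) divides
$|H|$. Let $\psi$ be a character of $H$ of order $\ell$. Its values are
congruent to $1$ modulo the maximal ideal of $\Zz_\ell[\zeta_\ell]$, so (A)
gives
$$
\chi(Z_H,\psi)=\chi(Z_H,\Ff_\ell)=\chi(Z_H),
$$
contradicting~\eqref{eq-never}.

Otherwise $H$ is a non-trivial $p$-group, and so we are in case~(i). Choose
$\ell\leq L$ such that $x$ has a non-trivial component in $G_\ell$. On $Z_H$,
the sheaf $\tilde{\cF}_\ell$ is given by the projection
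$H\to GL(r,\Ff_\lambda)$. As $H$ is cyclic of order prime to $\ell$, this
becomes a sum of $r$ characters, not all trivial, over a finite extension of
$\Ff_\lambda$. Lift their values to roots of unity of the same order in
characteristic zero. This gives a non-trivial representation $\psi$ of $H$,
of dimension $r$, which reduces to $\tilde{\cF}_\ell$. By (A), (A), (B)
and~(A) in turn,
$$
\chi(Z_H,\psi)=\chi(Z_H,\tilde{\cF}_\ell)=\chi(Z_H,\cF_\ell)
=\chi(Z_H,\cF_{\ell_0})=\chi(Z_H,\tilde{\cF}_{\ell_0}).
$$
The sheaf $\tilde{\cF}_{\ell_0}$ is constant on $Y$, so the last term is
$r\chi(Z_H)$. This again contradicts~\eqref{eq-never}.
\end{proof}

To pass to Betti numbers when $d>1$, we use the affine Lefschetz theorems.

\smallskip
(C) Let $Z\subset\Aa^N$ be closed and smooth of pure dimension $e\geq1$, and
let $\cF$ be a lisse $\ov{\Qq}_\ell$-sheaf on $Z$. Then $H^i(Z,\cF)=0$ for
$i>e$ (Artin). For a general affine hyperplane $E$, the section $Z\cap E$ is
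smooth of pure dimension $e-1$ (Bertini), and
$H^i(Z,\cF)\to H^i(Z\cap E,\cF)$ is injective for $i<e$
(Deligne; this is~\cite[Cor.~A.5]{katz-act} for the perverse sheaf
$\cF[e]$).

\smallskip
From now on, representations are viewed as $\ov{\Qq}_{\ell_1}$-sheaves for
one fixed prime $\ell_1\neq p$.

\begin{proposition}\label{pr-betti}
There is a constant $B$, depending only on $Y$, such that for every $L$ and
every representation $\tau$ of $\rho(\pi_1(\ov U))$,
$$
\sum_{i<2d}h_c^i(\ov U,\tau)\leq B\dim\tau.
$$
If $d=1$, one can take $B=1-\chi(Y)$.
\end{proposition}

\begin{proof}
By the trace map, $H_c^i(\ov U,\tau)$ is a direct summand of
$H_c^i(Y,\tau)$. So we may work on $Y$, which is smooth, affine and
connected. If $d=1$, then $h_c^0(Y,\tau)=0$ and $h_c^2(Y,\tau)\leq\dim\tau$,
and Proposition~\ref{pr-euler} gives
$h_c^1(Y,\tau)\leq(1-\chi(Y))\dim\tau$.

In general we follow the induction of~\cite{katz-betti}. Fix a closed
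embedding $Y\subset\Aa^N$. The sections $Z$ of $Y$ by at most $d$ hyperplanes
are fibers of a single morphism $f$ of varieties, whose base is the space of
coefficients of $d$ affine linear equations. The sheaves
$R^if_!\Ff_{\ell_1}$ are constructible, so by proper base change and~(A)
there is an $M$ with $|\chi(Z)|\leq M$ for all these $Z$. If $Z$ is smooth of
pure dimension, then Poincar\'e duality and Proposition~\ref{pr-euler},
applied to each component, give
\begin{equation}\label{eq-alt}
\Bigl|\sum_i(-1)^ih^i(Z,\tau)\Bigr|=|\chi(Z,\tilde\tau)|\leq M\dim\tau.
\end{equation}

Put $\sigma(Z)=\sum_ih^i(Z,\tau)$. We claim that
$$
\sigma(Z)\leq(2^{e+1}-1)M\dim\tau
$$
whenever $Z$ is a section by $d-e$ hyperplanes that is smooth of pure
dimension $e$. For $e=0$ this is~\eqref{eq-alt}. For $e\geq1$, take $E$ as
in~(C). Then $\sum_{i<e}h^i(Z,\tau)\leq\sigma(Z\cap E)$, and so
$h^e(Z,\tau)\leq M\dim\tau+\sigma(Z\cap E)$ by~\eqref{eq-alt}. Therefore
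$\sigma(Z)\leq M\dim\tau+2\sigma(Z\cap E)$, and the claim follows by
induction. Applying it to $Z=Y$ and $\tilde\tau$, and using duality again, we
obtain the proposition with $B=2^{d+1}M$.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

Let $G$, $G^g$ and $K$ be the images under $\rho$ of $\pi_1(U)$, of
$\pi_1(\ov U)$ and of the Frobenius coset. For a representation $\tau$ of
$G$, the trace formula reads
$$
\sum_{u\in U(\Ff_q)}\Tr\tau(\rho(\Fr_u))
=\sum_{i=0}^{2d}(-1)^i\Tr(\Fr\mid H_c^i(\ov U,\tau)).
$$
The group $H_c^{2d}(\ov U,\tau)$ is the space of $G^g$-coinvariants of
$\tau$, twisted by $(-d)$. Frobenius acts on it as $q^d\tau(x)$, for any
$x\in K$. Since $|G^g|^{-1}\sum_{y\in G^g}\tau(y)$ projects onto the
invariants, its trace is $q^d$ times the mean of $\Tr\tau$ over $K$.

The sheaf $\tau$ has finite monodromy, so it is pure of weight $0$. By
Deligne's theorem~\cite[Th.~3.3.1]{weil2}, the eigenvalues of Frobenius on
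$H_c^i(\ov U,\tau)$ have absolute value at most $q^{i/2}$. With
Proposition~\ref{pr-betti}, we get
\begin{equation}\label{eq-cheb}
\Bigl|\sum_{u\in U(\Ff_q)}\Tr\tau(\rho(\Fr_u))
-\frac{q^d}{|K|}\sum_{x\in K}\Tr\tau(x)\Bigr|\leq Bq^{d-1/2}\dim\tau.
\end{equation}

Take $\tau=\pi\otimes\tilde\pi'$, where $1\neq\pi\in\Pi_\ell^*$ and
$1\neq\pi'\in\Pi_{\ell'}^*$. If $\ell=\ell'$, the map $K\to K_\ell$ has fibers
of equal size, so the mean of $\Tr\tau$ over $K$ is $\delta_{\pi,\pi'}$ by
Lemma~\ref{lm-ortho}. If $\ell\neq\ell'$, linear disjointness shows that
$K\to K_\ell\times K_{\ell'}$ is onto with fibers of equal size. The mean is
then $\langle\Tr\pi,1\rangle\ov{\langle\Tr\pi',1\rangle}=0$.

Expanding the square and applying~\eqref{eq-cheb} to each term, we find that
the left-hand side of~\eqref{eq-dual} is at most
$$
q^d\sum_{\ell,\pi}|\beta(\ell,\pi)|^2
+Bq^{d-1/2}\Bigl(\sum_{\ell,\pi}|\beta(\ell,\pi)|\dim\pi\Bigr)^2.
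$$
By Cauchy's inequality and Lemma~\ref{lm-ortho}, the last square is at most
$$
\Bigl(\sum_{\ell\leq L}|G_\ell^g|\Bigr)\sum_{\ell,\pi}|\beta(\ell,\pi)|^2.
$$
This proves~\eqref{eq-dual}. The constant $B$ depends only on $Y$, as the
theorem requires.\qed

\section{Application to zeta functions of curves}\label{sec-curves}

Let $C\to U$ be a smooth proper family of geometrically connected curves of
genus $g\geq1$. The groups $H^1(\ov C_u,\Zz_\ell)$ are the stalks of a
compatible system $(\cF_\ell)_{\ell\neq p}$. Frobenius acts on them as a
symplectic similitude of multiplier $q$. Its characteristic polynomial
$P_u\in\Zz[T]$ is the reversed numerator of the zeta function of $C_u$. Let
$N$ be the number of $u\in U(\Ff_q)$ for which $P_u$ is reducible, or has a
splitting field of degree less than $2^gg!$. Put
$$
\gamma=\frac1{4g^2+2g+2}.
$$

\begin{theorem}\label{th-curves}
Suppose that $G_\ell^g=Sp(2g,\Ff_\ell)$ for a set of primes of positive
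lower density. Then $N\ll q^{d-\gamma}\log q$, with an implied constant
depending only on the family over $\ov{\Ff}_q$.
\end{theorem}

\begin{theorem}\label{th-hyper}
Let $p\neq2$, let $f\in\Ff_q[X]$ be monic and squarefree of degree $2g$, and
let $C$ be the family $y^2=f(x)(x-u)$ over $U=\{u\in\Aa^1\mid f(u)\neq0\}$.
Then $N\ll q^{1-\gamma}\log q$, with an absolute implied constant.
\end{theorem}

These correspond to Theorems~6.1 and~6.2 of~\cite{kow}. The first of those
requires $d=1$ or $p>2g+1$, and obtains the hypothesis on $G_\ell^g$ from
Zariski-dense $\ell$-adic monodromy by a theorem of Larsen~\cite{larsen}.
Here there is no condition on $d$ or $p$, while the constant is allowed to
depend on the geometric family. For curves as base, the exponent is
$1/(4g^2+3g+5)$ in~\cite{kow} and $1/(4g^2+2g+4)$ in~\cite{book}.

\medskip
Let $W$ be the group of permutations of $\{\pm1,\ldots,\pm g\}$ that commute
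with negation. The \emph{cycles} of $w\in W$ are its orbits on the pairs
$\{\pm i\}$. A cycle of length $k$ through $i$ is positive or negative
according as $w^k(i)=i$ or $-i$. If the cycles have lengths
$k_1,\ldots,k_m$, the centralizer of $w$ has order
$z(w)\leq m!\prod_j(2k_j)$.

We say that a symplectic similitude over $\Ff_\ell$ of multiplier $q$ has
\emph{type $w$} if its eigenvalues are distinct and can be labeled
$a_{\pm1},\ldots,a_{\pm g}$ so that $a_ia_{-i}=q$ and $a_i^\ell=a_{w(i)}$.
The next lemma is the usual count by maximal tori (compare~\cite{jkz}).

\begin{lemma}\label{lm-type}
If $\ell>8g^2$ and $\ell\neq p$, the similitudes of type $w$ form a
proportion at least $1/(2z(w))$ of those of multiplier $q$.
\end{lemma}

\begin{proof}
For $c\in\Ff_\ell^\times$, let $T(c)$ be the set of tuples $(a_i)$ over
$\ov{\Ff}_\ell$ with $a_ia_{-i}=c$ and $a_i^\ell=a_{w(i)}$. Such a tuple is
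determined by one coordinate $a$ for each cycle, subject only to
$a^{\ell^k-1}=1$ for a positive cycle of length $k$, and to
$a^{\ell^k+1}=c$ for a negative one. In particular $|T(q)|=|T(1)|$.

For $i\neq j$, the equality $a_i=a_j$ holds for a proportion at most
$2/(\ell-1)$ of $T(q)$. If $i$ and $j$ are in different cycles, this is
because $a_i$ and $a_j$ are independent and each is uniform on at least
$\ell-1$ values. If they are in the same cycle, of length $k$, the equality
is an equation $a_i^{\ell^h-1}=1$ with $0<h<k$, or $a_i^{\ell^h+1}=q$ with
$0\leq h<k$. This has at most $\ell^{k-1}+1$ solutions among at least
$\ell^k-1$ values. There are $g(2g-1)$ pairs $\{i,j\}$, so at least half of
the tuples in $T(q)$ have distinct coordinates. Two of these with the same
set of coordinates differ by an element centralizing $w$. They therefore
give at least $|T(q)|/(2z(w))$ different sets of coordinates.

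Let $t$ be such a tuple, viewed as a diagonal matrix in a symplectic basis
$(e_i)$. Choose $n\in Sp(2g,\Ff_\ell)$ with $ne_i=\pm e_{w(i)}$, and let $F$
raise matrix entries to the power $\ell$. Then $F(t)=n^{-1}tn$. By Lang's
theorem, $n=b^{-1}F(b)$ for some $b\in Sp(2g,\ov{\Ff}_\ell)$. So $btb^{-1}$
is defined over $\Ff_\ell$ and has type $w$. Its centralizer in
$Sp(2g,\Ff_\ell)$ is $bT(1)b^{-1}$, so it has $|Sp(2g,\Ff_\ell)|/|T(1)|$
conjugates under that group. Summing over the sets of coordinates gives the
lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-curves} and~\ref{th-hyper}]
Choose four elements of $W$ as follows:
\begin{itemize}
\item $w_1$ lifts a $g$-cycle of $\mathfrak S_g$;
\item $w_2$ lifts a $(g-1)$-cycle;
\item $w_3$ lifts the product of a transposition and a disjoint cycle of odd
length $g-2$ or $g-3$ (the transposition alone if $g=2$);
\item $w_4$ is the product of the sign change $(1\ {-1})$ and a disjoint
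positive cycle of odd length $g-1$ or $g-2$.
\end{itemize}
For $g=1$, take all four to be the sign change. Each $w_j$ has at most three
cycles, at most one of them longer than $2$, so $z(w_j)\ll g$.

A subgroup of $W$ containing a conjugate of each $w_j$ is all of $W$. For
$g=1$ this is clear. Otherwise, as in van der Waerden's criterion, its image
in $\mathfrak S_g$ is doubly transitive and contains a transposition, so this
image is $\mathfrak S_g$. The subgroup also contains one sign change, a power
of the conjugate of $w_4$, and hence contains them all.

Suppose that $\rho_\ell(\Fr_u)$ has type $w$. Then the roots of $P_u$ are
distinct modulo a prime above $\ell$, and they are paired by
$\alpha\mapsto q/\alpha$. So the Galois group of $P_u$ embeds in $W$,
uniquely up to conjugacy, and a Frobenius element at $\ell$ is conjugate to
$w$. Therefore, for each $u$ counted by $N$, there is a $j$ such that no
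$\rho_\ell(\Fr_u)$ has type $w_j$.

Let $\Lambda$ be the set of primes $\ell>8g^2$, $\ell\neq p$, with
$G_\ell^g=Sp(2g,\Ff_\ell)$. For these, $K_\ell$ is the set of all similitudes
of multiplier $q$. The only simple quotient of $G_\ell^g$ is
$PSp(2g,\Ff_\ell)$, and these groups have distinct orders. So the family is
linearly disjoint by Goursat's lemma.

Take $L=q^\gamma$. Since $|G_\ell^g|\leq\ell^{2g^2+g}$, we have
$\Delta\leq(1+B)q^d$. Let $\nu(L)$ count the $\ell\leq L$ in $\Lambda$.
Applying Proposition~\ref{pr-sieve} and Lemma~\ref{lm-type} to each $w_j$
gives
\begin{equation}\label{eq-N}
N\,\nu(L)\ll g(1+B)q^d,
\end{equation}
with an absolute implied constant.

In Theorem~\ref{th-curves} we have $\nu(L)\gg L/\log L$ for $L$ large, which
gives the result. For bounded $L$, it suffices to use
$N\leq|U(\Ff_q)|\leq(1+B)q^d$, which follows from~\eqref{eq-cheb} with
$\tau=1$.

In Theorem~\ref{th-hyper}, a theorem of Yu (see~\cite{hall}) states that
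$G_\ell^g=Sp(2g,\Ff_\ell)$ for all odd $\ell\neq p$. Take $\ell_0=2$. The
$2$-torsion of the Jacobian is generated by differences of Weierstrass
points, all of which are sections over $\ov U$. Hence $Y=\ov U$ and
$B=1-\chi(\ov U)=2g$. There is an absolute constant $c$ such that
$\nu(L)\gg L/\log L$ for $L\geq cg^2$. In that range~\eqref{eq-N} gives
$$
N\ll g^2qL^{-1}\log L\ll q^{1-\gamma}\log q.
$$
If $L<cg^2$, then $\log q\gg L$: this is clear for $L<2$, and otherwise
$\log q=\gamma^{-1}\log L\gg g^2$. So the trivial bound $N\leq q$ suffices.
\end{proof}

\end{document}
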